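\documentclass{amsart}
\usepackage{amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathfrak M}
\newcommand{\Mat}{\mathrm{Mat}_n}

\title{Bounded similarity of holomorphic matrices on finitely sheeted disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC 2020: 30H05, 30H80, 32Q56, 47A56, 15A21.}
\thanks{Keywords: bounded holomorphic matrices, similarity, corona theorem, Oka principle, stable rank}

\begin{document}

\begin{abstract}
By theorems of R. Guralnick and J. Leiterer, local holomorphic similarity of matrices on a Stein curve implies global holomorphic similarity. These theorems give no bounds. We solve the bounded problem on the disk and on all its finitely sheeted branched coverings: two holomorphic matrices are similar over $H^\infty$ if and only if their bounded intertwiners satisfy a corona condition. The estimate does not depend on the matrices, and it depends on the covering only through the number of sheets. The same proof shows that, over $H^\infty$ of such a covering, all torsors under smooth affine group schemes with connected fibers are trivial.
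\end{abstract}

\maketitle

\section{Introduction}

We write $\D$ for the open unit disk and $\Mat$ for the space of complex $n\times n$ matrices with the operator norm. If $X$ is a reduced complex space, $H^\infty(X)$ is the algebra of bounded holomorphic functions on $X$.

Let $A,B:X\to\Mat$ be holomorphic. An {\bf intertwiner} of $A$ and $B$ is a holomorphic map $S:X\to\Mat$ with $AS=SB$. Suppose $X$ is Stein. Then, by Cartan's Theorem A, the matrices $A$ and $B$ are holomorphically similar near a point if and only if some intertwiner is invertible at that point. So the theorem of R. Guralnick \cite{Gu} (for smooth $X$) and J. Leiterer \cite{Le} (in general) can be stated as follows.

\begin{thm}\label{GL}
Let $X$ be a Stein space of dimension one. If, for each $\xi\in X$, some intertwiner of $A$ and $B$ is invertible at $\xi$, then some intertwiner is invertible everywhere on $X$.
\end{thm}

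When can this intertwiner be chosen bounded, with bounded inverse? We answer this question for the following class of spaces.

A {\bf $k$-sheeted disk} is a reduced complex space $X$ of pure dimension one, together with a proper holomorphic map $\pi:X\to\D$ with finite fibers which, outside a closed discrete subset of $\D$, consist of $k$ points. Examples are $\D$ itself and the interiors of compact bordered Riemann surfaces. There may be infinitely many branch points, so $X$ may have infinite genus and infinitely many singularities. The corona theorem for finitely sheeted disks is treated in \cite{HN}.

\begin{thm}\label{main}
For all $\delta>0$ and $n,k\ge1$, there is a constant $C=C(\delta,n,k)$ with the following property. Let $X$ be a $k$-sheeted disk, and let $A,B:X\to\Mat$ be holomorphic. Assume that, for each $\xi\in X$, there is an intertwiner $S_\xi$ with
\begin{equation}\label{hyp}
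\sup_X\Vert S_\xi\Vert\le1\qquad\text{and}\qquad\vert\det S_\xi(\xi)\vert\ge\delta.
\end{equation}
Then there is a holomorphic map $H:X\to\mathrm{GL}(n,\C)$ with
\[
B=H^{-1}AH,\qquad\Vert H\Vert\le C,\qquad\Vert H^{-1}\Vert\le C\qquad\text{on }X.
\]
The same holds for the simultaneous similarity of two arbitrary families of holomorphic matrices.
\end{thm}

Condition \eqref{hyp}, with some $\delta>0$, is obviously necessary. It cannot be replaced by uniformly bounded similarity on small hyperbolic disks (Remark \ref{example}).

To our knowledge, Theorem \ref{main} was known only in special cases, even for $X=\D$. For bounded idempotents on $\D$, it expresses the projective freeness of $H^\infty(\D)$, see \cite{BS}. More generally, A. Brudnyi's Oka principle \cite{B1} deals with locally trivial bundles over the maximal ideal space. This is the situation where the commutant of $A$ does not change its type. The simplest case where the type does change is
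\[
A=\begin{pmatrix}0&1\\0&f\end{pmatrix},\qquad B=\begin{pmatrix}0&g\\0&f\end{pmatrix},\qquad f,g\in H^\infty(\D).
\]
Already this case is S. Treil's theorem \cite{Tr} that $H^\infty(\D)$ has stable rank one. Guralnick's algebraic method requires a Bezout ring, which $H^\infty(\D)$ is not.

We deduce Theorem \ref{main} from a lifting theorem for families which need not be locally trivial. Let $V\subseteq\C^N$ and $Z\subseteq V\times\C^r$ be Zariski locally closed sets. We call the projection $p:Z\to V$ a {\bf stratified torsor} if it is a smooth surjective morphism and if there are Zariski closed subsets
\begin{equation}\label{strata}
V=V_0\supseteq V_1\supseteq\ldots\supseteq V_\ell=\emptyset
\end{equation}
such that, over each $V_j\setminus V_{j+1}$, $p$ is a torsor under a smooth algebraic group scheme with connected fibers. A {\bf lifting} of a map $a$ with values in $V$ is a map $\widetilde a$ with values in $Z$ such that $p\circ\widetilde a=a$.

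\begin{thm}\label{lift}
Let $p:Z\to V$ be a stratified torsor, let $\Gamma\subseteq V$ be compact, and let $k\ge1$. Then there is a compact set $\widetilde\Gamma\subseteq Z$ such that each holomorphic map from a $k$-sheeted disk to $V$ with values in $\Gamma$ has a holomorphic lifting with values in $\widetilde\Gamma$.
\end{thm}

\begin{cor}\label{cor}
Let $X$ be a $k$-sheeted disk.

{\em (i)} Each torsor under a smooth affine group scheme with connected fibers over $H^\infty(X)$ is trivial.

{\em (ii)} If $f,g\in H^\infty(X)$ have norm at most $1$ and $\vert f\vert+\vert g\vert\ge\delta>0$, then $g+uf$ is invertible in $H^\infty(X)$ for some $u\in H^\infty(X)$. The norms of $u$ and $1/(g+uf)$ are bounded in terms of $\delta$ and $k$.

{\em (iii)} If $X$ is connected, each finitely generated projective $H^\infty(X)$-module is free.
\end{cor}

Stable rank one was previously known for $\D$ \cite{Tr}, for finitely connected and certain infinitely connected plane domains \cite{To}, and for unbranched coverings of bordered surfaces \cite{B4}. We do not give a new proof of Treil's theorem. A strengthened form of it is one of the scalar results that we use (Theorem \ref{known}).

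The proof of Theorem \ref{lift} has two steps. An Oka principle reduces it to the construction of a continuous lifting, and this lifting is obtained by extension over bumps, using the connectedness of the groups. This two-step technique is used in \cite{Le} for Theorem \ref{GL}. There the degenerate points form a discrete set, and the bumps come from Morse theory. Here the lifting has to be found on the maximal ideal space of $H^\infty(X)$. This space is not a manifold, and the degenerate set may have full dimension in it. We therefore place the bumps at generalized peak points. The constants come from an indirect argument and are not explicit.

\section{Notations and known facts on maximal ideal spaces}\label{notation}

Compact spaces are Hausdorff, $\dim$ is the covering dimension, and $H^q$ is \v Cech cohomology. Elements of a uniform algebra are identified with their Gelfand transforms.

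To obtain uniform estimates, we work with countably many disks at once. Set $R=H^\infty(\D\times\N)$, and let $\M$ be the maximal ideal space of $R$.

\begin{thm}\label{known}
{\em (a)} $\D\times\N$ is dense in $\M$.

{\em (b)} $\dim\M=2$ and $H^2(\M;\Z)=0$.

{\em (c)} Let $E\subseteq\M$ be a nonempty $R$-convex compact set, and let $R_E$ be the uniform closure of $R\vert_E$. Then the restrictions of invertible elements of $R$ are dense in the group of invertible elements of $R_E$.
\end{thm}

Part (a) is Carleson's corona theorem with its estimates \cite{Ca}. Part (b) was proved by D. Su\'arez \cite{Su} for one disk, and by Brudnyi \cite{B2} for $\D\times\N$. Part (c) follows from the main theorem of \cite{B3}, which says that the dense stable rank of $R$ is one.

We also use three classical facts on a uniform algebra $\mathcal B$ with maximal ideal space $\M_{\mathcal B}$, see \cite[Ch. II and III]{Ga}.
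\begin{itemize}
\item[(U1)] (Arens--Royden.) Each class in $H^1(\M_{\mathcal B};\Z)$ is represented by an invertible element of $\mathcal B$.
\item[(U2)] (Arens--Calder\'on.) Let $b\in\mathcal B^m$, and let $\Omega\subseteq\C^m$ be a neighborhood of $b(\M_{\mathcal B})$. Then there is a finite tuple $b'$ in $\mathcal B$ such that the polynomial hull of $(b,b')(\M_{\mathcal B})$ projects into $\Omega$.
\item[(U3)] (Generalized peak points.) Let $\mathcal B$ be a uniform algebra on a compact space $L$, and let $\Delta\in\mathcal B$ be nonzero. Then there is $y\in L$ with $\Delta(y)\ne0$ such that, for each neighborhood $O$ of $y$, some $h\in\mathcal B$ satisfies $\vert h(y)\vert>1>\sup_{L\setminus O}\vert h\vert$.
\end{itemize}

Until the end of Section \ref{prooflift}, $X$ is the disjoint union of a sequence of $k$-sheeted disks, and $\pi:X\to\D\times\N$ is its projection. We denote by $\M_X$ the maximal ideal space of $H^\infty(X)$. The map $\M_X\to\M$ induced by $\pi$ is again denoted by $\pi$. Finally, $\mathrm{Sym}^k\M_X$ is the compact space of unordered $k$-tuples in $\M_X$.

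\begin{lem}\label{fibers}
There is a continuous map $y\mapsto[x_1(y),\ldots,x_k(y)]$ from $\M$ to $\mathrm{Sym}^k\M_X$ such that

{\em (i)} $\pi^{-1}(y)=\{x_1(y),\ldots,x_k(y)\}$ for all $y\in\M$;

{\em (ii)} for each $g\in H^\infty(X)$, each symmetric polynomial in $g(x_1(y)),\ldots,g(x_k(y))$ belongs to $R$ as a function of $y$.

Moreover, $X$ is dense in $\M_X$.
\end{lem}

\begin{proof}
For $y\in\D\times\N$, take the fiber of $X$ over $y$, counted with multiplicities. For $g\in H^\infty(X)$, the coefficients of
\begin{equation}\label{charpol}
P_g(y,T)=\prod_{i=1}^k\big(T-g(x_i(y))\big)
\end{equation}
belong to $R$, by Riemann's extension theorem. So $P_g(y,T)$ is defined for all $y\in\M$.

Let $G$ be the closure of the graph of this map in $\M\times\mathrm{Sym}^k\M_X$. By Theorem \ref{known} (a), $G$ projects onto $\M$. If $(y,[x_1,\ldots,x_k])\in G$, then $\pi(x_i)=y$, and \eqref{charpol} holds for all $g$, by continuity. The points of any finite subset of $\M_X$ can be separated by a single $g$. Hence $[x_1,\ldots,x_k]$ is determined by $y$. So the compact set $G$ is the graph of a continuous map on $\M$, and (ii) holds.

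Let $x\in\pi^{-1}(y)$. Applying the character $x$ to the identity $P_g(\pi,g)=0$, we get $P_g(y,g(x))=0$ for all $g$. Therefore $x$ is one of the $x_i(y)$, which proves (i). By the definition of $G$, each $x_i(y)$ is a limit of points of $X$.
\end{proof}

\section{A topological condition for the existence of bounded liftings}

In this section, $p:Z\to V$ is a stratified torsor, and $a:X\to V$ is a holomorphic map with values in a compact set $\Gamma\subseteq V$. Since $X$ is dense in $\M_X$, the Gelfand transform of $a$ is a continuous map $a:\M_X\to\Gamma$.

As $p$ is smooth, $Z$ is locally, after a linear change of coordinates in $\C^r$, the graph of a holomorphic map over an open subset of some $V\times\C^e$. Hence projection to the nearest point of the fiber defines a continuous retraction
\begin{equation}\label{retraction}
\rho:\mathcal N\to Z,\qquad p(\rho(v,w))=v,
\end{equation}
of an open neighborhood $\mathcal N$ of $Z$ in $V\times\C^r$.

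We need F. Forstneri\v c's stratified version of Gromov's Oka principle \cite[Theorem 6.2.2]{Fc}. Let $q:Z'\to W$ be a holomorphic submersion. A {\bf dominating fiber spray} for $q$ is a holomorphic map from a vector bundle over $Z'$ to $Z'$ with the following properties: it is the identity on the zero section, and it maps the vector space over $z$ to $q^{-1}(q(z))$, submersively at the origin.

\begin{thm}[Forstneri\v c]\label{oka}
Let $q:Z'\to W$ be a holomorphic submersion onto a reduced Stein space. Suppose $W$ has a finite filtration by closed analytic subsets whose successive differences are smooth, and $q$ admits a dominating fiber spray over each of these differences. If $q$ has a continuous section, then it has a holomorphic section.
\end{thm}

The next proof transfers this theorem to $\M_X$ by the usual method for Banach algebras, cp. \cite{Ta}.

\begin{prop}\label{reduction}
If $a:\M_X\to V$ has a continuous lifting, then $a:X\to V$ has a holomorphic lifting whose image is relatively compact in $Z$.
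\end{prop}

\begin{proof}
Let $(a,\sigma):\M_X\to Z\subseteq V\times\C^r$ be a continuous lifting. By the Stone--Weierstrass theorem, there are a tuple $b\in H^\infty(X)^m$, whose first $N$ entries are those of $a$, and a continuous map $P:\C^m\to\C^r$ such that $P\circ b$ is as close to $\sigma$ as we wish. So we may assume that $(a,P\circ b)$ has values in $\mathcal N$.

For $w\in\C^m$, let $v(w)$ be the vector of its first $N$ coordinates. Let $\overline V$ be the Zariski closure of $V$ in $\C^N$. Since $V$ is open in $\overline V$, there is a neighborhood $\Omega\subseteq\C^m$ of $b(\M_X)$ such that
\begin{equation}\label{omega}
v(w)\in V\quad\text{and}\quad\big(v(w),P(w)\big)\in\mathcal N\qquad\text{if }w\in\Omega\text{ and }v(w)\in\overline V.
\end{equation}
Choose $b'$ by (U2), and set $\Sigma=(b,b')(\M_X)$. Then there is an open polynomial polyhedron $\Pi\supseteq\Sigma$ which projects into $\Omega$. The set
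\[
W=\big\{(w,w')\in\Pi\;\big\vert\;v(w)\in\overline V\big\}
\]
is a reduced Stein space containing $\Sigma$. By \eqref{omega}, $v$ maps $W$ to $V$, and $\rho(v(w),P(w))$ is a continuous lifting of this map. In other words, the pullback $q:v^*Z\to W$ has a continuous section.

Over $V_j\setminus V_{j+1}$, the map $(z,\lambda)\mapsto z\cdot\exp\lambda$ is a dominating fiber spray for $p$. Here $\lambda$ runs through the Lie algebra of the group acting on the fiber of $z$. These sprays can be pulled back by $v$. After refining the filtration $v^{-1}(V_j)$ of $W$ so that its differences are smooth, we can apply Theorem \ref{oka}. It gives a holomorphic lifting $\tau:W\to Z$ of $v$. Now $\tau\circ(b,b')$ is a holomorphic lifting of $a$ on $X$, with values in the compact set $\tau(\Sigma)$.
\end{proof}

\section{Bumps in the maximal ideal space}

\begin{lem}\label{extension}
Let $Q\subseteq\M$ be compact, let $h\in R$, and set $Q_0=Q\cap\{\vert h\vert\le1\}$. Then each continuous map from $Q_0$ to a connected Lie group $G$ extends continuously to $Q$.
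\end{lem}

\begin{proof}
We may assume that $Q_0\ne\emptyset$. The set $E=\{\vert h\vert\le1\}\subseteq\M$ is $R$-convex, so it is the maximal ideal space of $R_E$. By (U1) and Theorem \ref{known} (c), the restriction $H^1(\M;\Z)\to H^1(E;\Z)$ is surjective. As $H^2(\M;\Z)=0$, it follows that $H^2(\M,E;\Z)=0$.

Since $\dim\M=2$, all pairs of compact subsets of $\M$ have trivial cohomology in degree $3$. Therefore the exact sequence of the triple $(\M,Q\cup E,E)$ and excision give
\[
H^2(Q,Q_0;\Z)=H^2(Q\cup E,E;\Z)=0.
\]
The group $\pi_1(G)$ is a quotient of some $\Z^m$. Using again the vanishing in degree $3$, we obtain
\begin{equation}\label{vanish}
H^2\big(Q,Q_0;\pi_1(G)\big)=0.
\end{equation}

The rest is standard obstruction theory \cite{Do}. Let $\varphi:Q_0\to G$ be continuous. As $G$ is a Euclidean neighborhood retract, it is sufficient to extend a map homotopic to $\varphi$. Take a finite open covering of $Q$, let $N$ be its nerve, and let $N_0\subseteq N$ be the nerve of its restriction to $Q_0$. If the covering is fine enough, $\varphi$ is homotopic to the composition of a canonical map $Q_0\to N_0$ with a map $\psi:N_0\to G$.

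Since $G$ is connected, $\psi$ extends over the $1$-skeleton of $N$. The obstruction to extending $\psi$ over the $2$-skeleton is a class in $H^2(N,N_0;\pi_1(G))$. By \eqref{vanish}, this class becomes zero on the nerves $(N',N'_0)$ of some refinement. Since $\dim Q\le2$, the refinement can be chosen with $\dim N'\le2$. Then the induced map $N'_0\to G$ extends to $N'$. It remains to compose with a canonical map $Q\to N'$.
\end{proof}

\begin{defn}\label{bump}
Let $K\subseteq\M_X$ be compact and $x\in K$. A {\bf bump of $K$ at $x$} is a pair $(Q,h)$, where $Q\subseteq K$ is compact and $h\in R$, such that
\begin{itemize}
\item[--] $\pi$ is injective on $Q$;
\item[--] the set $Q^\circ:=Q\cap\{\vert h\circ\pi\vert>1\}$ is open in $K$ and contains $x$.
\end{itemize}
\end{defn}

If $(Q,h)$ is a bump, $\pi$ maps $Q$ homeomorphically onto a compact subset of $\M$. Hence, by Lemma \ref{extension}, each continuous map from $Q\setminus Q^\circ$ to a connected Lie group extends to $Q$.

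The next lemma finds arbitrarily small bumps outside a given zero set. No regularity of $K$ is assumed.

\begin{lem}\label{bumps}
Let $K\subseteq\M_X$ be compact, and let $f\in H^\infty(X)$ be not identically zero on $K$. Then there is $x\in K$ with $f(x)\ne0$ such that, for each neighborhood $U$ of $x$, there is a bump $(Q,h)$ of $K$ at $x$ with $Q\subseteq U$.
\end{lem}

\begin{proof}
Let $K_0$ be the closure of $K\cap\{f\ne0\}$, and set $L=\pi(K_0)$. With the notation of Lemma \ref{fibers}, let $\nu(y)$ be the number of different points among $x_1(y),\ldots,x_k(y)$, and let $\mu(y)$ be the number of indices $i$ with $f(x_i(y))\ne0$.

Let $(\nu_0,\mu_0)$ be the lexicographically largest value of $(\nu,\mu)$ on $L$, and suppose it is attained at $y_0$. Choose $g\in H^\infty(X)$ which separates the points of $\pi^{-1}(y_0)$, and define $\Delta\in R$ by
\[
\Delta(y)=\det\Big(\sum_{i=1}^kg(x_i(y))^{\alpha+\beta}\Big)_{\alpha,\beta=0}^{\nu_0-1}\cdot\sigma_{\mu_0}\big(f(x_1(y)),\ldots,f(x_k(y))\big),
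\]
where $\sigma_{\mu_0}$ is the elementary symmetric polynomial of degree $\mu_0$.

At $y_0$, the first factor is the square of a nonzero Vandermonde determinant times the product of the multiplicities. The second factor is the product of the nonzero values $f(x_i(y_0))$. So $\Delta(y_0)\ne0$. On the other hand, the first factor vanishes if $\nu(y)<\nu_0$, and the second vanishes if $\mu(y)<\mu_0$. By maximality, it follows that
\begin{equation}\label{constant}
\nu=\nu_0\quad\text{and}\quad\mu=\mu_0\qquad\text{on }L\cap\{\Delta\ne0\}.
\end{equation}

Apply (U3) to $\Delta$ and the uniform closure of $R\vert_L$. This gives a point $y\in L$ with $\Delta(y)\ne0$. Choose $x\in K_0$ with $\pi(x)=y$. We show that $x$ has the required properties.

Let a neighborhood $U$ of $x$ be given. Let $\xi_1=x,\xi_2,\ldots,\xi_{\nu_0}$ be the different points of $\pi^{-1}(y)$. Choose pairwise disjoint open neighborhoods $U_j$ of the $\xi_j$ such that $U_1\subseteq U$, and such that $f$ has no zero on $U_j$ whenever $f(\xi_j)\ne0$. By Lemma \ref{fibers}, there is a neighborhood $O\subseteq\{\Delta\ne0\}$ of $y$ on which, for each $j$, the number of indices $i$ with $x_i(\cdot)\in U_j$ is constant. Together with \eqref{constant}, this gives, for all $y'\in O\cap L$:
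\begin{itemize}
\item[(a)] $\pi^{-1}(y')$ consists of exactly one point from each $U_j$;
\item[(b)] if $f(\xi_j)=0$, then $f$ vanishes at the point of $\pi^{-1}(y')\cap U_j$.
\end{itemize}

The point $x$ is a limit of points of $K\cap\{f\ne0\}$, and these lie over $L$. So (b) implies that $f(x)\ne0$. Hence $f$ has no zero on $U_1$, and
\begin{equation}\label{same}
K\cap U_1=K_0\cap U_1.
\end{equation}

By the choice of $y$, there is $h\in R$ with $\vert h(y)\vert>1$ and $\vert h\vert<1$ on $L\setminus O$. The compact set $K_0\cap\{\vert h\circ\pi\vert\ge1\}$ lies over $O\cap L$. By (a), it is covered by the disjoint open sets $U_j$. Therefore
\[
Q:=K_0\cap U_1\cap\{\vert h\circ\pi\vert\ge1\}
\]
is compact. Again by (a), $\pi$ is injective on $Q$. By \eqref{same}, we have $Q^\circ=K\cap U_1\cap\{\vert h\circ\pi\vert>1\}$, which is open in $K$ and contains $x$.
\end{proof}

\section{Proof of Theorem \ref{lift}}\label{prooflift}

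\begin{prop}\label{continuous}
Let $p:Z\to V$ be a stratified torsor, and let $a:X\to V$ be holomorphic with relatively compact image. Then $a:\M_X\to V$ has a continuous lifting.
\end{prop}

\begin{proof}
A morphism of complex algebraic varieties is a locally trivial topological fibration over a dense Zariski open subset of its target \cite[Corollaire 5.1]{Ve}. So we can refine \eqref{strata} to make $p$ topologically locally trivial over each $V_j\setminus V_{j+1}$. Each fiber of $p$ is homeomorphic to a connected Lie group.

Call a compact set $K\subseteq\M_X$ bad if $a\vert_K$ has no continuous lifting, and assume that $\M_X$ is bad. By Tietze's theorem and the retraction \eqref{retraction}, a continuous lifting over a compact set extends to a neighborhood of that set. Hence the intersection of a chain of bad sets is bad. By Zorn's lemma, there is a minimal bad set $K$. It is not empty.

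Let $j$ be the largest index with $a(K)\subseteq V_j$. Choose a polynomial $\Phi$ which vanishes on $V_{j+1}$ but not identically on $a(K)$. Apply Lemma \ref{bumps} to $K$ and $f=\Phi\circ a$. It gives a point $x\in K$ with $a(x)\in V_j\setminus V_{j+1}$, at which $K$ has arbitrarily small bumps. Since $a(K)\subseteq V_j$, we can choose such a bump $(Q,h)$ for which $a(Q)$ lies in an open subset of $V_j\setminus V_{j+1}$ over which $p$ is topologically trivial. Over subsets of $Q$, continuous liftings of $a$ then correspond to continuous maps to a fixed connected Lie group.

The compact set $K\setminus Q^\circ$ does not contain $x$. By minimality, $a$ has a continuous lifting over it. As observed after Definition \ref{bump}, the restriction of this lifting to $Q\setminus Q^\circ$ extends to a lifting over $Q$. The compact sets $K\setminus Q^\circ$ and $Q$ cover $K$, and their intersection is $Q\setminus Q^\circ$. So the two liftings define a continuous lifting over $K$. This is a contradiction.
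\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
Choose compact sets $\widetilde\Gamma_j\subseteq Z$, $j\in\N$, such that each compact subset of $Z$ lies in one of them. Suppose that none of them has the required property. Then, for each $j$, there are a $k$-sheeted disk $X_j$ and a holomorphic map $a_j:X_j\to V$ with values in $\Gamma$ which has no holomorphic lifting with values in $\widetilde\Gamma_j$.

Let $X$ be the disjoint union of the $X_j$, and set $a=a_j$ on $X_j$. By Propositions \ref{continuous} and \ref{reduction}, $a$ has a holomorphic lifting with values in some $\widetilde\Gamma_j$. Its restriction to $X_j$ contradicts the choice of $a_j$.
\end{proof}

\section{Proof of Theorem \ref{main}}

From now on, $\pi:X\to\D$ is a single $k$-sheeted disk. In the case of two families $(A_\iota)$ and $(B_\iota)$, an intertwiner is a holomorphic $S$ with $A_\iota S=SB_\iota$ for all $\iota$. The proof is the same in both cases.

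We first replace the intertwiners $S_\xi$ by finitely many, using the argument of the Beurling--Lax--Halmos theorem.

\begin{lem}\label{finite}
Assume \eqref{hyp}. Then there are intertwiners $S_1,\ldots,S_m$ with
\[
\max_i\Vert S_i\Vert\le c^{-1}\quad\text{and}\quad\max_i\vert\det S_i\vert\ge c\,\delta\qquad\text{on }X,
\]
where $m$ and $c>0$ depend only on $n$ and $k$.
\end{lem}

\begin{proof}
For an intertwiner $S$ and $z\in\D$, set $u_S(z)=\sum_{\pi(x)=z}\vert S(x)\vert_2^2$. Here $\vert\cdot\vert_2$ is the Hilbert--Schmidt norm, and points are counted with multiplicities. The function $u_S$ is subharmonic. Let $\mathcal H$ be the space of intertwiners with
\[
\Vert S\Vert_{\mathcal H}^2:=\lim_{t\to1}\frac1{2\pi}\int_0^{2\pi}u_S(te^{i\theta})\,d\theta<\infty.
\]
Estimating the Poisson kernel, we get
\begin{equation}\label{point}
u_S(z)\le\frac{4\Vert S\Vert_{\mathcal H}^2}{1-\vert z\vert^2}.
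\end{equation}
It follows that $\mathcal H$ is a Hilbert space. Multiplication by $\pi$ is an isometry of $\mathcal H$, and $\bigcap_j\pi^j\mathcal H=\{0\}$ by \eqref{point}. Set $\mathcal E=\mathcal H\ominus\pi\mathcal H$. By the Wold decomposition, $\sum z^je_j\mapsto\sum\pi^je_j$ is a unitary map from the $\mathcal E$-valued Hardy space $H^2(\mathcal E)$ onto $\mathcal H$.

Let $\kappa_z(\zeta)=(1-\overline z\zeta)^{-1}$, so that $\Vert\kappa_z\Vert_{H^2}^2=\kappa_z(z)=(1-\vert z\vert^2)^{-1}$. For $e\in\mathcal E$, we apply \eqref{point} to $(\kappa_z\circ\pi)e$ and obtain
\begin{equation}\label{bounded}
\sup_X\Vert e\Vert\le2\Vert e\Vert_{\mathcal H}.
\end{equation}

Now fix $\xi\in X$, and set $z=\pi(\xi)$. Let $\gamma\in H^2(\mathcal E)$ correspond to $S_\xi$. Since $u_{S_\xi}\le kn$, we have $\Vert\kappa_z\gamma\Vert\le\sqrt{kn}\,\Vert\kappa_z\Vert$, and hence $\Vert\gamma(z)\Vert_{\mathcal H}\le\sqrt{kn}$. The element $e=\gamma(z)$ of $\mathcal E$ satisfies $e(\xi)=S_\xi(\xi)$. Thus
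\begin{equation}\label{large}
\sup\big\{\vert\det e(\xi)\vert\;\big\vert\;e\in\mathcal E,\ \Vert e\Vert_{\mathcal H}\le\sqrt{kn}\big\}\ge\delta\qquad\text{for all }\xi\in X.
\end{equation}

Next we show that $d:=\dim\mathcal E\le kn^2$. Let $F$ be the fraction field of $H^\infty(\D)$. The $F$-algebra $H^\infty(X)\otimes_{H^\infty(\D)}F$ is reduced, and, by \eqref{charpol}, each of its elements is algebraic of degree at most $k$. Its finitely generated subalgebras are therefore finite products of separable field extensions, so each has a single generator. Hence this algebra has dimension at most $k$. On the other hand, orthonormal elements of $\mathcal E$ are bounded by \eqref{bounded}, and they are linearly independent over $H^\infty(\D)$ by the Wold decomposition. This gives $d\le kn^2$.

Let $e_1,\ldots,e_d$ be an orthonormal basis of $\mathcal E$. We take the intertwiners $t_1e_1+\ldots+t_de_d$ with $t\in\{0,\ldots,n\}^d$, repeating some of them so that their number is $m=(n+1)^{kn^2}$. The upper bound follows from \eqref{bounded}. On the space of polynomials of degree at most $n$ in $d$ variables, the maximum modulus on $\{0,\ldots,n\}^d$ is a norm. It is equivalent to the maximum modulus on the ball of radius $\sqrt{kn}$. Applying this to $t\mapsto\det\sum t_ie_i(\xi)$, we get the lower bound from \eqref{large}.
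\end{proof}

We now construct a stratified torsor which depends only on $n$ and $m$. Set
\[
V=\big\{s=(s_1,\ldots,s_m)\in(\Mat)^m\;\big\vert\;\det s_i\ne0\text{ for some }i\big\}.
\]
Denote by $u^\sharp$ the adjugate of a matrix $u$. Let $w_1(s),\ldots,w_r(s)$ be the list of all products
\[
s_{i_0}\,(s_{i_1}^\sharp s_{j_1})\cdots(s_{i_l}^\sharp s_{j_l}),\qquad0\le l\le n^2,
\]
and let $E(s)\subseteq\Mat$ be their linear span. Define
\[
Z=\Big\{(s,t)\in V\times\C^r\;\Big\vert\;\det\sum_{\alpha=1}^rt_\alpha w_\alpha(s)\ne0\Big\}.
\]

\begin{lem}\label{words}
{\em (i)} Let $s\in V$ with $\det s_i\ne0$, and let $\mathcal A(s)$ be the unital algebra generated by $s_i^{-1}s_1,\ldots,s_i^{-1}s_m$. Then $E(s)=s_i\,\mathcal A(s)$.

{\em (ii)} The projection $p:Z\to V$ is a stratified torsor.
\end{lem}

\begin{proof}
(i) We may assume that $i=1$. Set $u_j=s_1^{-1}s_j$. Then
\[
s_j^\sharp s_l=(\det s_1)\,u_j^\sharp u_l.
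\]
By the Cayley--Hamilton theorem, $u_j^\sharp$ is a polynomial in $u_j$. Hence $E(s)\subseteq s_1\mathcal A(s)$.

The spans of the monomials of length at most $l$ in $u_1,\ldots,u_m$ increase strictly with $l$ until they reach $\mathcal A(s)$. So the monomials of length at most $n^2$ span $\mathcal A(s)$. For each such monomial $u$, the matrix $s_1u$ is a nonzero multiple of one of the $w_\alpha(s)$, namely one with $i_0=\ldots=i_l=1$. This proves the opposite inclusion.

(ii) The set $Z$ is open in $V\times\C^r$, so $p$ is smooth. By (i), $p$ is surjective. By Noetherian induction, it is sufficient to find, in each irreducible closed subvariety of $V$, a dense open subset $V'$ over which $p$ is a torsor of the required kind.

Choose $V'$ smooth and affine, and so small that one fixed $s_i$ is invertible on $V'$ and $\dim E(s)$ is constant there. By (i), the $\mathcal A(s)$ form an algebraic vector bundle of algebras over $V'$. Their groups of units form a smooth group scheme $\mathcal A^\times$. Its fibers are connected, because $\mathcal A(s)^\times$ is the complement of the hypersurface $\{\det=0\}$ in the vector space $\mathcal A(s)$.

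The kernels of the surjections $\C^r\to E(s)$, $t\mapsto\sum t_\alpha w_\alpha(s)$, form a vector bundle $\mathcal K$ over $V'$. It has a complement, since $V'$ is affine. Therefore $p^{-1}(V')$ is isomorphic over $V'$ to the group scheme $\mathcal A^\times\times_{V'}\mathcal K$, which is smooth and has connected fibers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{finite}, the map $a=(S_1,\ldots,S_m):X\to V$ has values in a compact subset of $V$ which depends only on $\delta,n,k$. By Lemma \ref{words} (ii) and Theorem \ref{lift}, it has a holomorphic lifting $(a,t)$ with values in a compact subset of $Z$ which also depends only on $\delta,n,k$. Set
\[
H=\sum_{\alpha=1}^rt_\alpha\,w_\alpha(S_1,\ldots,S_m).
\]
By the definition of $Z$, the map $H$ has values in a compact subset of $\mathrm{GL}(n,\C)$ depending only on $\delta,n,k$. This gives the two estimates.

Let $\xi\in X$, and choose $i$ with $\det S_i(\xi)\ne0$. The matrices $S_i(\xi)^{-1}S_j(\xi)$ commute with $B(\xi)$. By Lemma \ref{words} (i), $H(\xi)=S_i(\xi)u$, where $u$ belongs to the algebra which they generate. Hence
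\[
A(\xi)H(\xi)=S_i(\xi)B(\xi)u=S_i(\xi)uB(\xi)=H(\xi)B(\xi).\qedhere
\]
\end{proof}

\section{Proof of Corollary \ref{cor}}

(i) Let $G$ be the group scheme and $T$ the torsor. Both are affine and of finite presentation over $H^\infty(X)$. By the limit theorems of \cite[\S8, 9.7.7 and 17.7.8]{EGA}, they are obtained by base change from a finitely generated $\C$-subalgebra $\mathcal B_0\subseteq H^\infty(X)$. Moreover, $\mathcal B_0$ can be chosen so that the model $G_0$ is smooth and affine with connected fibers, and the model $T_0$ is a $G_0$-torsor.

The algebra $\mathcal B_0$ is reduced. Let $V$ be the affine variety that it defines. Then $T_0\to V$ is a stratified torsor with one stratum. The generators of $\mathcal B_0$ define a holomorphic map $X\to V$ with relatively compact image. By Theorem \ref{lift}, it has a holomorphic lifting with relatively compact image in $T_0$. Composition with this lifting is a $\mathcal B_0$-algebra homomorphism from the coordinate ring of $T_0$ to $H^\infty(X)$. So $T$ has a section.

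(ii) For holomorphic functions $f,g,h$, consider
\begin{equation}\label{two}
A=\begin{pmatrix}0&h\\0&f\end{pmatrix},\qquad B=\begin{pmatrix}0&g\\0&f\end{pmatrix}.
\end{equation}
If $h$ is not a zero divisor, a direct computation shows that the intertwiners are the matrices
\begin{equation}\label{int}
\begin{pmatrix}a&b\\0&d\end{pmatrix}\qquad\text{with}\qquad hd=ag+bf.
\end{equation}
Let $h=1$. The two intertwiners with $a=1$ and $b\in\{0,1\}$ have norm at most $3$, and their determinants are $g$ and $g+f$. At each point, one of these has modulus at least $\delta/3$. So Theorem \ref{main} gives an intertwiner \eqref{int} for which $a$, $b$, $d$, $1/a$ and $1/d$ are bounded in terms of $\delta$ and $k$. With $u=b/a$, we have $g+uf=d/a$.

(iii) Let $P$ be an idempotent $n\times n$ matrix over $H^\infty(X)$. Since $X$ is connected, its rank is constant. Let $P_0=\mathrm{diag}(1,\ldots,1,0,\ldots,0)$ have the same rank. For $\xi\in X$, let $T_\xi$ be a matrix whose columns are an orthonormal basis of the image of $P(\xi)$, followed by one of its kernel. Then $T_\xi$ and $T_\xi^{-1}$ are bounded in terms of $\sup\Vert P\Vert$. The map
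\[
S_\xi=PT_\xi P_0+(I-P)T_\xi(I-P_0)
\]
is an intertwiner of $P$ and $P_0$ with $S_\xi(\xi)=T_\xi$. After multiplication by a constant independent of $\xi$, these maps satisfy \eqref{hyp} for some $\delta>0$. By Theorem \ref{main}, $P$ is similar to $P_0$ over $H^\infty(X)$. So its image is free. \qed

\begin{rem}\label{example}
In \eqref{hyp}, it is essential that $S_\xi$ is bounded on all of $X$. There are bounded matrices on $\D$ which are similar, with uniform bounds, on all pseudohyperbolic disks of some fixed radius, but which are not similar over $H^\infty(\D)$.

Take a Blaschke sequence $(z_j)$ which is separated in the pseudohyperbolic metric but is not interpolating. Let $f$ be its Blaschke product. Choose numbers $u_j$ with $\vert u_j-2\vert\le1$ which are not the values at the $z_j$ of any function in $H^\infty(\D)$. Set $\varepsilon_j=2^{-j}(1-\vert z_j\vert)$ and
\[
h(z)=f(z)\sum_j\frac{\varepsilon_j}{z-z_j},\qquad g(z)=f(z)\sum_j\frac{u_j\varepsilon_j}{z-z_j}.
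\]
These functions are bounded and holomorphic, and $g(z_j)=u_jh(z_j)\ne0$. Define $A$ and $B$ by \eqref{two}.

Fix $\eta>0$ such that each pseudohyperbolic disk of radius $2\eta$ contains at most one point of the sequence. Given such a disk, let $z_j$ be that point, or choose $j$ arbitrarily if there is none. On the concentric disk of radius $\eta$, the functions
\[
a=1,\qquad d=u_j,\qquad b(z)=\sum_{i\ne j}\frac{(u_j-u_i)\varepsilon_i}{z-z_i}
\]
satisfy \eqref{int}. The resulting matrix and its inverse are bounded independently of the disk.

On the other hand, suppose that an intertwiner \eqref{int} on $\D$ is invertible over $H^\infty(\D)$. Then $d/a$ belongs to $H^\infty(\D)$ and takes the values $u_j$ at the points $z_j$. This contradicts the choice of the $u_j$.
\end{rem}

\end{document}
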